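# Budget-Constrained Auctions without Priors: Unique Equilibria and a Tractability Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Advertisers with long-term budgets usually meet them by scaling their bids, a practice called pacing. The two standard auction formats support pacing in incompatible ways. In first-price auctions, the pacing multipliers are unique and easy to compute, but paced bids are not best responses. In second-price auctions, paced bids are best responses, but equilibria are not unique and are PPAD-hard to approximate.

We show that auction design can remove this conflict. We give a truthful, anonymous auction that uses no prior: a second-price auction with independent random bid discounts. In every market, with arbitrarily correlated values, budgets and return-on-investment constraints, it has exactly one Nash equilibrium. A decentralized multiplicative update converges to this equilibrium geometrically from every starting point, which also gives a polynomial-time algorithm. The equilibrium approximates the optimal liquid welfare within a factor of $5/2+\varepsilon$.

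We then classify all smooth, scale-invariant truthful auctions. If the positive elasticities of a buyer's payment in her rivals' bids always sum to at most $1/2$, pacing equilibria admit a fully polynomial approximation scheme. If the sum exceeds $1/2$ at even one bid profile, finding a constant-accuracy equilibrium is PPAD-hard.

## 1 Introduction

An advertising platform sells impressions one at a time, while its buyers constrain their spending over millions of impressions. Budget management connects these two scales. In theory it is tuned to the buyers' value distributions. In practice the platform sees only bids, which the buyers choose.

Chen et al. (2024) call this the problem of *unassured priors*. They show that when buyers can manipulate their distributions, the revenue-optimal budget-constrained auction has the same Nash equilibrium outcomes as a bid-discount first-price auction. Their equivalence does not say whether an equilibrium exists, whether it is unique, or whether a market can reach it.

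A natural response is to fix an auction that uses no prior and let each buyer's pacing multiplier adjust to her own spending. Neither standard format makes this work. First-price pacing has a unique solution, given by a convex program, but buyers gain by departing from paced bids (Conitzer et al., 2022a). Second-price pacing is a true equilibrium, but it can be non-unique and highly sensitive to the data (Conitzer et al., 2022b), and it is PPAD-hard to compute (Chen, Kroer and Kumar, 2021a). We therefore ask:

*Is there an efficient truthful auction under which constrained buyers reach a unique equilibrium in every market, without anyone knowing the priors? Which auctions make equilibria tractable?*

We answer the first question positively. We answer the second for all smooth, scale-invariant truthful auctions.

### 1.1 Main Contributions

**One equilibrium in every market.** We introduce the *randomized bid-discount second-price auction* (RBDSPA). It has exactly one Nash equilibrium among all bidding strategies (Theorem 4.2). Values may be discrete, contextual or arbitrarily correlated. Buyers may maximize utility, value, or anything in between, under budget and return-on-investment (ROI) constraints.

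**Fast decentralized convergence.** Each buyer repeatedly multiplies her pacing multiplier by a power of her own constraint slack. This update is a global contraction. For fixed $\varepsilon$, the distance to equilibrium halves every $O(\log^2 n)$ rounds, where $n$ is the number of buyers. The equilibrium can thus be computed to exponential precision in polynomial time, or learned from realized spending (Theorem 4.3). The contraction also limits the gain from misreporting a prior or a budget to a platform that paces on the buyers' behalf (Theorem 4.4).

**Efficiency.** The equilibrium has liquid welfare within $5/2+O(\varepsilon)$ of the optimum (Theorem 5.1). The corresponding factor for second-price pacing is $2$.

**A dichotomy.** A single inequality on payment elasticities separates the smooth truthful auctions with tractable pacing equilibria from the PPAD-hard ones (Theorem 5.2). In particular, unless PPAD problems can be solved in polynomial time, a tractable auction must charge a dominant bidder at least a constant times the geometric mean of her bid and her rival's bid.

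| Auction | Paced bids are best responses | Multipliers unique | Computation |
|---|---|---|---|
| Pacing first-price | No | Yes | Convex program |
| Pacing second-price | Yes | No | PPAD-hard |
| RBDSPA | Yes | Yes | Polynomial time |

### 1.2 Related Work

**Prior manipulation.** Tang and Zeng (2018) show that manipulated priors turn Myerson's auction into a first-price auction. Chen et al. (2024) add budgets and ask about contextual values and misreported budgets. Our auction randomizes their bid-discount second-price format. Alimohammadi et al. (2023) and Feng et al. (2024) study the misreporting of constraints to autobidders.

**Hardness of pacing.** Second-price pacing remains PPAD-hard at constant accuracy (Chen and Li, 2025; Liu, 2026). With ROI constraints, equilibria are also PPAD-hard (Li and Tang, 2024), and the dynamics can be complex (Paes Leme et al., 2024). Filos-Ratsikas et al. (2026) study the complexity of equilibria when buyers choose their multipliers strategically. These works fix the auction, whereas we vary it. Threshold games, which we use in our reduction, were applied to throttling by Chen, Kroer and Kumar (2021b).

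**Uniqueness and convergence.** For second-price auctions, Balseiro et al. (2015) prove uniqueness, and Balseiro and Gur (2019) prove convergence, under assumptions on the market's expenditure functions. Gaitonde et al. (2023) and Lucier et al. (2024) obtain welfare guarantees without convergence. Afiouni and Kroer (2026a,b) study pacing in abstract mechanisms and its dynamics in second-price markets. Deriving uniqueness and stability from diagonal dominance is classical (Gabay and Moulin, 1980). What is new here, to our knowledge, is an efficient truthful auction that enforces diagonal dominance in every market, together with the converse.

**Randomized auctions and welfare.** Liquid welfare is due to Dobzinski and Paes Leme (2014). The optimality of uniform bid scaling in truthful auctions, and the accounting behind the factor $2$, appear in Aggarwal et al. (2019). We use both ideas. Mehta (2022) and Liaw et al. (2023) randomize auctions to improve welfare with two autobidders. We randomize to obtain stability.

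## 2 Model

There are $n$ buyers and one item per auction. The value profile $v\in[0,1]^n$ has an arbitrary joint distribution with $\mathbb E v_i>0$ for each $i$. The seller has opportunity cost $\lambda>0$. A *finite market* is one in which $v$ has finite support. We call the support points *items*.

**Buyers.** A strategy is a possibly randomized map from a buyer's information, which includes her own value, to a nonnegative bid. Let $V_i$ be buyer $i$'s expected value received and $P_i$ her expected payment. She solves

$$\max\ V_i-\sigma_iP_i\qquad\text{subject to}\qquad P_i\le\rho_i,\quad P_i\le V_i. \tag{1}$$

Here $\rho_i\in(0,\infty]$ is her budget and $\sigma_i\in[0,1]$. The second constraint is her ROI constraint, with the target absorbed into her values. The case $\sigma_i=1$ is a utility maximizer with a budget in expectation, as in Chen et al. (2024). The case $\sigma_i=0$ is a value maximizer.

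A *Nash equilibrium* is a profile in which every strategy solves (1) given the others. We identify strategies that agree almost surely.

**Pacing.** A pacing strategy bids $\beta_iv_i$ for a multiplier $\beta_i>0$. Write $y_i=\log\beta_i$, and define

$$h_i(y)=\max\left\{\log(\sigma_i\beta_i),\ \log\frac{P_i}{\rho_i},\ \log\frac{P_i}{V_i}\right\}. \tag{2}$$

The first term is omitted if $\sigma_i=0$, and the second if $\rho_i=\infty$. All norms below are sup norms.

**Definition 2.1.** A vector $y$ is a *pacing equilibrium* if $h(y)=0$. It is an *$\eta$-equilibrium* if $\|h(y)\|\le\eta$.

Thus, at a pacing equilibrium, all constraints hold, and a buyer bids less than $v_i/\sigma_i$ only if one of her constraints binds.

**Liquid welfare.** The liquid welfare of an allocation rule is

$$\mathrm{LW}=\sum_i\min\{\rho_i,V_i\}+\lambda\Pr[\text{the item is unsold}].$$

We write $\mathrm{OPT}$ for its supremum over all allocation rules, with no incentive constraints.

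## 3 Mechanisms

Fix $a\in(0,1/2)$ and $k\ge1$. For each buyer, the seller draws three independent variables, independently of everything else:

- $U_i$ is uniform on $[0,1]$.
- $\zeta_i$ equals $1$ with probability $2a$, and otherwise has density $2t$ on $[0,1]$.
- $\xi_i$ satisfies $\Pr[\xi_i>t]=t^{-k}$ for $t\ge1$.

**Definition 3.1 (RBDSPA).** Set $Z_i=(U_i\zeta_i)^{1/a}\xi_i$, and let

$$M_i=\max\Big\{\lambda,\ \max_{j\ne i}b_jZ_j\Big\}.$$

Buyer $i$ wins if $b_iZ_i>M_i$, in which case she pays $M_i/Z_i$. Otherwise she pays nothing.

For every realization of the discounts, each buyer faces a price that does not depend on her bid. The auction is therefore truthful and ex-post individually rational. It is also anonymous, and it uses no priors or budgets.

**The square-root auction.** The limit $a\to1/2$, $k\to\infty$ explains the design. There $Z_i=U_i^2$. A bid $b\ge M$ against competing score $M$ wins with probability $1-\sqrt{M/b}$ and has expected payment

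$$\sqrt{bM}-M.$$

In an ordinary second-price auction, a rival can move a winner's payment while the winner's own bid has no effect on it. Such one-way influence lets a market simulate a circuit. Here, the payment always responds to the buyer's own bid at least as strongly as to the competition. The parameters $a$ and $k$ make this dominance uniform and the responses bounded.

To state the exact property, write $s=\log(b/M)$ and define

$$x(s)=\Pr[Z>e^{-s}],\qquad u(s)=\mathbb E\big(1-e^{-s}/Z\big)_+,\qquad p(s)=u'(s).$$

A bid $b$ wins with probability $x(s)$ and pays $b\,p(s)$ in expectation. Moreover, $x=u+p$.

**Lemma 3.1.** The functions $u,p,x$ are positive and continuously differentiable, with bounded derivatives. They satisfy

$$p\le ku,\qquad p'\le kp,\qquad p'\ge-ap+\frac{p^2}{2u}. \tag{3}$$

In particular, $x'=p+p'>0$.

## 4 Equilibrium Results

Throughout this section the auction is RBDSPA, and

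$$\delta=\frac{1-2a}{k+1}.$$

The following lemma is the key step. It holds for every value distribution.

**Lemma 4.1.** Let $\phi$ be any of the three terms in (2). At every $y$,

$$\delta+\sum_{j\ne i}|\partial_j\phi|\ \le\ \partial_i\phi\ \le\ k+1.$$

This remains true if $\lambda$ is replaced by a finite random floor $\Lambda\ge\lambda$ that does not depend on $y$. The floor may be correlated with the values, provided that the paced buyers' discounts are independent of $(v,\Lambda)$.

Consider the update

$$\beta_i\ \leftarrow\ \beta_i\cdot\min\left\{\frac1{\sigma_i\beta_i},\ \frac{\rho_i}{P_i},\ \frac{V_i}{P_i}\right\}^{1/(k+1)}. \tag{4}$$

Buyer $i$ needs only her own spending and value to perform it.

**Theorem 4.2.** In every market, the following hold.

1. There is exactly one Nash equilibrium. It is the unique pacing equilibrium $y^*$.
2. In the coordinates $y$, update (4) is a contraction of $\mathbb R^n$ with factor $1-\delta/(k+1)$.
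3. Every $y$ satisfies $\|y-y^*\|\le\|h(y)\|/\delta$.

The third statement says that every approximate equilibrium is close to the exact one.

**Theorem 4.3.** The equilibrium can be computed and learned.

1. In a finite market with rational data and rational $a,k$, a vector within $\eta$ of $y^*$ can be computed in time polynomial in the input length, $1/\delta$ and $\log(1/\eta)$.
2. Suppose buyers run (4) using their own empirical averages over batches of independent auctions. There is a constant $C$, depending on the market, the parameters and the starting point, with the following property. For $\eta,\varphi\in(0,1/2)$, after $t=\lceil C\log(1/\eta)\rceil$ batches of at least $C\eta^{-2}\log(t/\varphi)$ auctions each, $\|y-y^*\|\le\eta$ with probability at least $1-\varphi$.

So far, each buyer enforces her own constraints, and there is no prior-dependent parameter to manipulate. In the game of Chen et al. (2024), the platform instead sets the multipliers from reported distributions. A buyer can then try to influence her rivals' multipliers. Suppose the platform applies the equilibrium of the reported market. The next result bounds the gain from such influence by the buyer's direct effect on her rivals.

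**Theorem 4.4.** Suppose all other buyers report truthfully. Let buyer $i$ misreport her values and constraints in any way whose outcome respects her true constraints, and let $b_i'$ be her resulting bids.

Suppose that switching to $b_i'$, with the rivals' multipliers frozen, changes each rival's $P_j$ and $V_j$ by a factor of at most $e^{\iota}$. Then, after all multipliers readjust, her objective is at most $e^{2k\iota/\delta}$ times her truthful objective.

## 5 Structural Properties of Mechanisms

### 5.1 Liquid Welfare

**Theorem 5.1.** Let $0<\varepsilon<1/4$, and set $a=(1-\varepsilon)/2$ and $k=\lceil\varepsilon^{-1}\log(n/\varepsilon)\rceil$. In every market, the equilibrium of RBDSPA satisfies

$$\mathrm{OPT}\le\frac{1+\frac32e^{\varepsilon}}{1-4\varepsilon}\,\mathrm{LW}.$$

For fixed $\varepsilon$, these parameters give a contraction factor of $1-\Omega(1/\log^2n)$.

### 5.2 Which Truthful Auctions Are Tractable?

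We now consider general auctions with no reserve price. We restrict attention to finite markets in which every $\sigma_i=1$ and every item has at least two buyers with positive values. Individual rationality gives $P_i\le\beta_iV_i$, so

$$h_i=\max\{y_i,\ \log(P_i/\rho_i)\}.$$

Consider an anonymous truthful auction that ignores zero bids and has the normalized payments of Myerson (1981). Let $\pi_d(b_1;b_2,\dots,b_d)$ be the expected payment of bidder 1 when there are $d$ positive bids. Write $g(t)=\pi_2(t;1)$.

**Definition 5.1.** The auction is *smooth* if:

1. For each $d\ge2$, the function $\pi_d$ is positive and homogeneous of degree one.
2. For each $d\ge2$, the function $\log\pi_d$ has bounded continuous first and second derivatives in the logarithms of the bids.
3. For some $c\in(0,1)$, we have $g(t)=O(t^{1-c})$ as $t\to\infty$.

Let $e_j=\partial\log\pi_d/\partial\log b_j$. The auction is *stable* if, for every $d$ and at every bid profile,

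$$\sum_{j\ge2}(e_j)_+\le\frac12. \tag{5}$$

Homogeneity gives $\sum_je_j=1$. Hence (5) is equivalent to $e_1\ge\sum_{j\ge2}|e_j|$, the dominance condition of Lemma 4.1 without its margin.

**Theorem 5.2.** Fix a smooth truthful auction.

1. If it is stable, an $\eta$-equilibrium can be found with $O\big(\frac{LD}{\eta}\log\frac{LD}{\eta}\big)$ evaluations of the spending vector, for $\eta\in(0,1/2)$. Here $L\ge1$ bounds $e_1$ on the market's items, and $D=\max\{1,\max_i\log(\mathbb Ev_i/\rho_i)\}$.
2. If it is not stable, there is a constant $\eta>0$ for which finding an $\eta$-equilibrium is PPAD-hard. This holds even with a bounded number of bidders per item.

With two bidders, stability forces $e_1\ge1/2$. Thus $g(t)\ge g(1)\sqrt t$ for $t\ge1$, and the square-root growth in Section 3 is necessary.

**Example 5.1.** Allocate in proportion to $b_i^q$, for some $q>0$, and charge truthful payments. Then $\pi_d=Mg(b_1/M)$, where

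$$M=\Big(\sum_{j\ge2}b_j^q\Big)^{1/q},\qquad g'(t)=\frac{qt^q}{(1+t^q)^2}.$$

The function $G(s)=g(e^s)$ satisfies $1-q\le G''/G'\le1+q$. Integrating gives the same bounds for $e_1=G'/G$. Also, $g(t)=O(t^{1-c})$ for every $c<\min\{q,1\}$. It follows that the auction is smooth, and that it is stable exactly when $q\le1/2$. In particular, pacing is PPAD-hard for the ordinary proportional rule with truthful payments.

## 6 Concluding Remarks

Multiplicity and intractability are not inherent in budget management with truthful auctions. Randomizing the discounts of a second-price auction gives every market a unique equilibrium that buyers can find without priors. Among smooth truthful auctions, condition (5) is the exact boundary of tractability for budget pacing.

Three questions remain. First, we do not know the best welfare ratio of a stable auction, and we do not claim that $5/2$ is optimal. Second, Theorem 4.4 is informative only for buyers with a small effect on each rival, so it does not give exact truthfulness under platform-run pacing. Third, our dichotomy concerns budgets. We prove a sufficient condition for ROI constraints, but no converse.

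## A Proof of Lemma 3.1

Let $x_0,u_0,p_0$ be the corresponding functions for the discount $(U\zeta)^{1/a}$. They vanish for $s\le0$.

For $s>0$, put $w=e^{-as}$. Conditional on $\zeta\ne1$, the product $U\zeta$ has density $2(1-t)$. Hence

$$x_0(s)=2a(1-w)+(1-2a)(1-w)^2.$$

Solving $u_0+u_0'=x_0$ with $u_0(0)=0$ gives

$$u_0=(1-w)^2,\qquad p_0=2aw(1-w),\qquad p_0'+ap_0=2a^2w^2.$$

All three of $x_0,u_0,p_0$ are bounded and Lipschitz, and almost everywhere

$$p_0^2=2u_0\,(p_0'+ap_0). \tag{6}$$

For $f\in\{x,u,p\}$, we have

$$f(s)=\mathbb Ef_0(s+\log\xi)=k\int_s^\infty f_0(t)e^{-k(t-s)}\,dt.$$

So $f$ is positive and continuously differentiable, and $f'=k(f-f_0)\le kf$. This gives the first two inequalities in (3) and the boundedness of the derivatives.

Finally, (6) and the Cauchy–Schwarz inequality give

$$p^2=\left(\mathbb E\sqrt{2u_0(p_0'+ap_0)}\right)^2\le2u\,(p'+ap),$$

where the functions inside the expectation are evaluated at $s+\log\xi$. This is the third inequality. ∎

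## B Proofs in Section 4

### B.1 Proof of Lemma 4.1

The claim is immediate for $\phi=\log(\sigma_i\beta_i)$.

For the other two terms, ignore realizations with $v_i=0$, which contribute nothing. Evaluate $u,p,x$ at $S=y_i+\log v_i-\log M_i$, and put

$$\bar p=\mathbb E[v_ip],\qquad\bar x=\mathbb E[v_ix].$$

Then $P_i=e^{y_i}\bar p$ and $V_i=\bar x$.

At each $y$, the maximum defining $M_i$ is almost surely attained once. Thus $\partial_iS=1$ and $\partial_jS=-I_j$, where $I_j$ indicates that rival $j$ attains it. The variable $S$ is Lipschitz in $y$, so we may differentiate under the expectation. Both remaining terms have derivatives of the form

$$\partial_i\phi=1+\mathbb E[v_iq],\qquad\partial_j\phi=-\mathbb E[v_iqI_j].$$

Here $q=p'/\bar p$ for the budget term, and $q=p'/\bar p-x'/\bar x$ for the ROI term.

In both cases $q\le kp/\bar p$, so $\partial_i\phi\le k+1$. Since $\sum_jI_j\le1$, we also have

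$$\partial_i\phi-\sum_{j\ne i}|\partial_j\phi|\ge1-2\,\mathbb E[v_iq_-], \tag{7}$$

where $q_-=\max\{-q,0\}$.

**The budget term.** By (3), $q_-\le ap/\bar p$. The right side of (7) is therefore at least $1-2a\ge\delta$.

**The ROI term.** Define

$$\mu=1-\frac{\bar p}{\bar x}=\frac{\mathbb E[v_iu]}{\bar x}.$$

Since $x=u+p\le(k+1)u$, we have $1/(k+1)\le\mu<1$. Using $x'=p+p'$, then (3), and then the arithmetic–geometric mean inequality, we obtain

$$
\begin{aligned}
-2\bar pq&=2(1-\mu)p-2\mu p'\\
&\le2(1-\mu)p+2a\mu p-\mu p^2/u\\
&\le2a\mu p+\frac{(1-\mu)^2}{\mu}\,u .
\end{aligned}
$$

The last expression is nonnegative, so it also bounds $2\bar pq_-$. Since $\mathbb E[v_iu]=\mu\bar p/(1-\mu)$,

$$2\,\mathbb E[v_iq_-]\le2a\mu+1-\mu.$$

The right side of (7) is therefore at least $(1-2a)\mu\ge\delta$. Nothing in the argument used that the floor is constant. ∎

### B.2 Proof of Theorem 4.2

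**Contraction.** In the coordinates $y$, update (4) is

$$T(y)=y-\frac{h(y)}{k+1}.$$

Each $T_i$ is the minimum of at most three functions of the form $y_i-\phi/(k+1)$. By Lemma 4.1, the gradient of each has $\ell_1$ norm at most $1-\delta/(k+1)$. This proves statement 2.

By Banach's fixed-point theorem, $T$ has a unique fixed point $y^*$, which is the unique zero of $h$. The inequality

$$\|y-y^*\|\le\|y-T(y)\|+\Big(1-\frac{\delta}{k+1}\Big)\|y-y^*\|$$

then gives statement 3.

**Best responses.** Fix arbitrary strategies for the rivals of $i$, and treat $M_i$ as a random floor. By Lemma 4.1, $h_i$ is continuous in $y_i$ and increases at rate at least $\delta$. It therefore has a unique zero. Let $\beta$ be the corresponding multiplier, and let $(V^*,P^*)$ be its outcome.

The price $M_i/Z_i$ has full support on $(0,\infty)$ conditional on $M_i$. So the bid $\beta v_i$ uniquely maximizes the conditional expectation of $\beta v_i\mathbf 1[\text{win}]$ minus the payment. The outcome $(V,P)$ of any other strategy thus satisfies

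$$\beta V-P<\beta V^*-P^*. \tag{8}$$

We claim there are $A>0$ and $B,C\ge0$ such that, identically in $(V,P)$,

$$V-\sigma_iP=A(\beta V-P)+BP+C(P-V), \tag{9}$$

with $B>0$ only if $P^*=\rho_i$, and $C>0$ only if $P^*=V^*$. We have $\sigma_i\beta\le1$, and one of the following cases applies. Coefficients not mentioned are zero.

- If $\sigma_i\beta=1$, take $A=\sigma_i$.
- If $P^*=\rho_i$, take $A=1/\beta$ and $B=1/\beta-\sigma_i$.
- If $P^*=V^*$, then $\beta>1$, because $u>0$ gives $P^*<\beta V^*$. Take $A=(1-\sigma_i)/(\beta-1)$ and $C=(1-\sigma_i\beta)/(\beta-1)$.

For a feasible strategy, the last two terms of (9) are at most their values at $(V^*,P^*)$. By (8), pacing with $\beta$ is the unique solution of (1).

Hence the Nash equilibria are exactly the pacing profiles with $h=0$. This proves statement 1. ∎

### B.3 Proof of Theorem 4.3

Suppose every evaluation of $h$ has error at most $\nu$. By contraction, the iterates satisfy

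$$\|y^t-y^*\|\le\Big(1-\frac\delta{k+1}\Big)^t\|y^0-y^*\|+\frac\nu\delta. \tag{10}$$

Take $\nu=\delta\eta/2$.

**Computation.** By Appendix A, $x(s)$ and $p(s)$ are multiples of $e^{ks}$ for $s\le0$. For $s\ge0$, they are linear combinations of $1$, $e^{-as}$ and $e^{-2as}$.

For a given item, the distribution function of $\log M_i$ is a product of at most $n$ factors. On each of $O(n)$ intervals, it is a polynomial of degree $O(n)$ in $e^{at}$ and $e^{-kt}$. So $P_i$ and $V_i$ are sums of polynomially many elementary integrals.

Whenever $\|y\|$ is polynomially bounded, these formulas show that $|\log P_i|$ and $|\log V_i|$ are polynomially bounded too. Hence $h$ can be evaluated to error $\nu$ in polynomial time.

Start from $y^0=0$. By Theorem 4.2, $\|y^*\|\le\|h(0)\|/\delta$ is polynomially bounded. Inequality (10) keeps all iterates in a polynomially bounded region and gives the claimed running time, since $k+1\le1/\delta$.

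**Learning.** Consider the closed ball of radius $\|y^0-y^*\|+1$ around $y^*$. On this ball, all $P_i$ and $V_i$ are bounded away from zero, and realized payments and values are bounded.

By Hoeffding's inequality, a batch of the stated size estimates all these quantities well enough to give error at most $\nu$ in $h$, except with probability $\varphi/t$. As long as this succeeds, (10) keeps the next iterate in the ball. A union bound and (10) finish the proof. ∎

### B.4 Proof of Theorem 4.4

After the deviation, the rivals form a market with the random floor $\max\{\lambda,b_i'Z_i\}$. At their old multipliers, each new function $h_j$ has absolute value at most $2\iota$.

Statement 3 of Theorem 4.2 applies with this floor. So each rival's log-multiplier moves by at most $\Delta=2\iota/\delta$. The new competing score of buyer $i$ therefore satisfies $M_i'\ge e^{-\Delta}M_i$ pointwise.

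Let $\beta$ and $(V^*,P^*)$ describe her truthful outcome, and let $(V,P)$ be her outcome after the deviation. Truthfulness of the auction and $0\le u'\le ku$ give

$$\beta V-P\le\mathbb E\left[\beta v_i\,u\!\left(\log\frac{\beta v_i}{M_i'}\right)\right]\le e^{k\Delta}(\beta V^*-P^*).$$

Substitute this into (9). By feasibility, the last two terms there are at most $BP^*+C(P^*-V^*)$, which equals $BP^*\ge0$. Thus

$$V-\sigma_iP\le e^{k\Delta}(V^*-\sigma_iP^*).\qquad∎$$

## C Proof of Theorem 5.1

Fix the bids. Let $R$ be the payment if the item is sold, and $\lambda$ otherwise. Let $x_i$ be buyer $i$'s probability of winning. We first treat the limiting auction.

**Lemma C.1.** If $Z_j=U_j^2$ for all $j$, then $\mathbb ER\ge\frac23(1-x_i)b_i$ for every buyer $i$.

*Proof.* Assume $b_i>0$, and rescale the bids and $\lambda$ so that $b_i=1$. Take square roots of all scores. Buyer $j$'s score is then uniform on $[0,\sqrt{b_j}]$, and the reserve is $\ell=\sqrt\lambda$.

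Against a highest competing score $m\le1$, buyer $i$ loses with probability $m$. Her expected payment is

$$\int_m^1\frac{m^2}{t^2}\,dt=m-m^2.$$

First condition on no rival exceeding $\ell$. If $\ell\le1$, the conditional expectation of $R$ is $\ell-\ell^2+\ell^3\ge\frac34\ell$. If $\ell>1$, then $R>1$. The claim holds in both cases.

Otherwise, condition on the identity $w$ of the highest rival and on the scores of all other rivals. Let $f$ be the maximum of those scores and $\ell$, and put $c=\sqrt{b_w}$. The score $m$ of $w$ is uniform on $[f,c]$. If $f>1$, then $R>1$, so assume $f\le1$.

Given $U_i$, put $z=\max\{f,U_i\}$. Rival $w$ wins when $m>z$, and pays $c^2z^2/m^2$. For $z<c$,

$$\int_z^c\frac{c^2z^2}{m^2}\,dm=cz(c-z).$$

So we may replace her payment by $cz$ without changing its expectation. Averaging over $U_i$, it remains to show that $\int_f^c\psi(m)\,dm\ge0$, where

$$\psi(m)=\begin{cases}\frac c2(f^2+m^2)+m-m^2-\frac23m,&m\le1,\\[2pt]\frac c2(f^2+1)-\frac23,&m>1.\end{cases}$$

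For $c\le1$, direct integration gives

$$\frac6{c-f}\int_f^c\psi=(c+f)(1-c)^2+(4c-2)f^2.$$

This is nonnegative, because $c+f\ge2f^2$ and $(1-c)^2\ge(1-2c)_+$.

For $c=1+d>1$, comparison with the case $c=1$ gives

$$\int_f^1\psi\ge d\int_f^1\frac{m^2}2\,dm=\frac{d(1-f^3)}6.$$

Also $\int_1^c\psi\ge d(f^2/2-1/6)$. The sum is at least $d(f^2/2-f^3/6)\ge0$. ∎

**Passing to RBDSPA.** Put $K=\frac32e^\varepsilon$. We claim that

$$(1-x_i-4\varepsilon)\,b_i\le K\,\mathbb ER,\qquad(1-4\varepsilon)\lambda\le K\,\mathbb ER. \tag{11}$$

Normalize $b_i=1$, put $\theta=2a=1-\varepsilon$, and condition on all $\zeta_j$ and $\xi_j$. The allocation is that of the auction in Lemma C.1, with bids $b_j'=(b_j\zeta_j^{1/a}\xi_j)^\theta$ and reserve $\lambda^\theta$. Let $R'$ be the value of $R$ in that auction. Since $\zeta_j\le1$,

$$R\ge\frac{(R')^{1/\theta}}{\max_j\xi_j}.$$

Bernoulli's inequality gives $(R')^{1/\theta}\ge R'-\varepsilon$.

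Consider the event that $\zeta_i=1$ and $\max_j\xi_j\le e^\varepsilon$. It fails with probability at most $\varepsilon+ne^{-k\varepsilon}\le2\varepsilon$. On this event $b_i'\ge1$. Applying Lemma C.1 on the event and averaging, we get

$$e^\varepsilon\,\mathbb ER\ge\tfrac23(1-x_i-2\varepsilon)-\varepsilon.$$

This proves the first inequality in (11). The second follows from $R\ge\lambda/\max_j\xi_j$.

**Summing over the market.** At equilibrium, let $N=\{i:V_i<\rho_i\}$. A buyer in $N$ has a slack budget. So either $\sigma_i\beta_i=1$ or $P_i=V_i$, and in both cases $\beta_i\ge1$.

Thus $v_i\le b_i$ for $i\in N$. By (11), at every value profile,

$$(1-4\varepsilon)v_i\le x_iv_i+K\,\mathbb E[R\mid v].$$

Take any allocation rule, with probabilities $x_i^*$ for the buyers and $x_0^*$ for the seller. Weight these inequalities by $x_i^*$, and the second inequality of (11) by $x_0^*$. The weights sum to at most one. Bounding each buyer outside $N$ by her budget, we obtain

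$$(1-4\varepsilon)\,\mathrm{OPT}\le\sum_{i\notin N}\rho_i+\sum_{i\in N}V_i+K\,\mathbb ER.$$

The first two sums total at most $\mathrm{LW}$. Also $\mathbb ER\le\mathrm{LW}$, because $P_i\le\min\{\rho_i,V_i\}$. The theorem follows. ∎

## D Proof of Theorem 5.2

### D.1 Stable Auctions

The gradient of $\log P_i$ is a payment-weighted average of the elasticity vectors of $i$'s items. Stability therefore gives

$$\sum_{j\ne i}|\partial_j\log P_i|\le\partial_i\log P_i\le L.$$

Put $\delta'=\eta/(2D)$. As in Appendix B.2, the map

$$y\mapsto y-\frac{h(y)+\delta'y}{L+1}$$

is a contraction with factor $1-\delta'/(L+1)$. Its fixed point $y^\circ$ satisfies $h(y^\circ)=-\delta'y^\circ$.

If $y_i^\circ>0$, then $h_i(y^\circ)>0$, contradicting this equation. If $y_i^\circ<-D$, then $P_i\le e^{y_i^\circ}\mathbb Ev_i<\rho_i$, so $h_i(y^\circ)<0$, again a contradiction. Hence $\|y^\circ\|\le D$ and $\|h(y^\circ)\|\le\eta/2$.

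Since $h$ is $2L$-Lipschitz, iterating from $0$ gives the stated bound. ∎

### D.2 Unstable Auctions

We reduce from the following problem.

**Threshold games** (Papadimitriou and Peng, 2021; see also Deligkas et al., 2022). There is a constant $\varepsilon_0>0$ for which the following is PPAD-hard. Given a directed graph with in-degrees and out-degrees at most three, find numbers $X_w\in[0,1]$ for its vertices such that, with $S_w=\sum_{w'\to w}X_{w'}-\frac12$,

$$S_w>\varepsilon_0\ \Rightarrow\ X_w\le\varepsilon_0,\qquad S_w<-\varepsilon_0\ \Rightarrow\ X_w\ge1-\varepsilon_0.$$

The violation of (5) supplies an amplifier, but each amplifier needs a much smaller budget than its inputs. Items with one dominant bidder restore the budget scale, which lets us close cycles.

We describe the market by a list of items and total payments. Dividing budgets by the number of items, and rescaling money, puts it in the form of Section 2.

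**Step 1: Two-bidder facts.** Myerson's formula shows that payments are nondecreasing in one's own bid and at most that bid. It also gives $\pi_2(b;1)/b\to0$ as $b\to0$. By homogeneity,

$$\pi_2(1;t)\to0\quad\text{as }t\to\infty. \tag{12}$$

Let $e(t)=tg'(t)/g(t)\ge0$. At bid ratio $t$, the own elasticity is $e(t)$ and the rival's is $1-e(t)$.

The positive function $g(t)t^{-1+c/2}$ tends to zero. Taking its maximizers on half-lines gives arbitrarily large $r$ with

$$e(r)\le1-\frac c2,\qquad\frac{g(t)}t\le\frac{g(r)}r\quad\text{for all }t\ge r. \tag{13}$$

Since $g(t)\le t$ near zero, $e$ exceeds $1-c/2$ somewhere. By continuity, there is an $r_0$ with $e(r_0)=\alpha_0:=1-c/2$. Put $\gamma_0=(1-\alpha_0)/\alpha_0$.

**Step 2: Cells.** A *cell* is a buyer with a headroom $\theta\in[0,1]$, equal to $1$ unless stated otherwise. We specify a *nominal bid* for her on each item, and set her value to $e^\theta$ times that bid. Her *signal* is $z=y+\theta$, so she bids $e^z$ times her nominal bids. In an $\eta$-equilibrium, $z\le\theta+\eta\le2$.

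A *dummy* is a buyer with a budget too large to matter. Her bid is within a factor $e^{\eta}$ of her value, so she supplies a fixed signal up to error $\eta$.

Each cell has *main items*, on which her rivals are dummies or other cells, called her *inputs*. Her budget equals her total main payment at nominal bids. An item's *weight* is its share of this total. Homogeneity lets us choose weights and budgets freely. A *ballast* is a main item against a dummy at ratio $r_0$.

A cell's *load* is what she pays on items where she is an input to another cell. We will keep every load below $\eta$ times her budget.

Let $F$ be the logarithm of her main payment divided by her budget. It is nondecreasing in her own signal $z$. Smoothness gives

$$F=\alpha z+\sum_j\gamma_jz_j+O\big(z^2+\|z_{\rm in}\|^2\big),$$

where $z_{\rm in}=(z_j)$ lists the input signals. Our cells will have $\alpha>0$. Put $\ell=-\sum_j\gamma_jz_j/\alpha$.

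In an $\eta$-equilibrium, $F\le\eta$. Also, either $z\ge\theta-\eta$ or $F\ge-3\eta$. For small $z_{\rm in}$ and $\eta$, choose $\Delta=O(\|z_{\rm in}\|^2+\eta)$ with a large enough constant. Then $F>\eta$ at $z=\ell+\Delta$, and $F<-3\eta$ at $z=\ell-\Delta$. Monotonicity yields

$$\min\{\theta-\eta,\ \ell-\Delta\}\le z\le\min\{\theta+\eta,\ \ell+\Delta\}. \tag{14}$$

**Step 3: Linear amplification.** Call $G$ *realizable* if a finite acyclic network of cells maps every small input signal $z$ to $Gz+O(z^2+\eta)$, provided that loads are small as above.

A cell with one input at ratio $r_0$, together with a ballast of suitable weight, realizes any gain in $[-\gamma_0,0)$. Composing two such cells realizes small positive gains. So all sufficiently small nonzero gains are realizable.

Now take a bid profile that violates (5), so that $e_1<\sum_{j\ge2}|e_j|$. Give a cell one item with this nominal profile, and a ballast of small positive weight. Then

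$$\alpha>0,\qquad\gamma:=\frac1\alpha\sum_j|\gamma_j|>1.$$

Suppose $G$ and $-G$ are realizable. Supply each rival position $j$ with its own network, of gain $-G$ if $\gamma_j\ge0$ and gain $G$ otherwise. By (14), the resulting gain is $\gamma G$. Reversing the signs gives $-\gamma G$. By induction, every nonzero gain is realizable.

**Step 4: The module for a vertex.** We choose a small weight $\omega$, then a small amplitude $\tau$, and finally a large ratio $r$ satisfying (13). Set

$$\eta=\tau^2,\qquad\tau_1=\tfrac12\omega c\,\varepsilon_0\tau.$$

For a vertex $w$ of in-degree $d$, create the following cells.

- **A reader $A_w$**, with headroom $\tau_1$. She has $d+1$ items of weight $\omega$, each at ratio $r$. Their rivals are the output cells of the in-neighbors of $w$, and one dummy with signal $(d-1)\tau$. Her remaining weight is ballast.
- **An inverter $B_w$**, with headroom $\gamma_0\tau_1$. She has one main item, against $A_w$ at ratio $r_0$.
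- **A network of gain $-\tau/(\gamma_0\tau_1)$**, with input $B_w$. Its last cell is the output $O_w$.

This gain is independent of $\tau$ and $r$, so the module has constant size.

Order its cells topologically, from $A_w$ to $O_w$. Let each budget be $\eta^2$ times the preceding one, and give $O_w$ budget $1$. Payments are at most bids. Hence loads within a module are $O(\eta^2)$ times the relevant budget, and so are below the required bound for small $\tau$.

It remains to bound the loads on output cells. First we bound the reader's signal, *whatever her inputs are*. Since all signals are at most $2$, her payment on an input item, before scaling, is at most

$$\pi_2(re^2;e^{z_{\rm in}})\le e^2g(r)$$

by (13). These items therefore use at most $4e^2\omega$ of her budget. Her ballast has positive own elasticity, so the equilibrium conditions force

$$-C\omega\le z_{A_w}\le\tau_1+\eta. \tag{15}$$

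Here $C$ depends only on the auction, and we take $\eta\le\omega$. Choose $\omega$ small enough that $C\omega\le1$.

On a reader's item, the input's payment divided by the reader's nominal payment is now at most

$$\frac{e^2}{g(1)}\sup_{t\ge r/e^3}\pi_2(1;t).$$

By (12), this tends to zero as $r\to\infty$. Each output feeds at most three readers, whose budgets do not depend on $r$. So a large enough $r$ makes every output's load at most $\eta$.

The constants in (14) are uniform in $r$. Indeed, the derivatives of $\log\pi_2$ are bounded, and the reader has $\alpha\in[\alpha_0/2,1]$ when $\omega\le1/8$.

**Step 5: Decoding.** Consider any $\eta$-equilibrium. We first show that

$$z_{B_w}=\gamma_0\min\{\tau_1,-z_{A_w}\}+O(\tau^2). \tag{16}$$

For $|z_{A_w}|\le2\tau_1$, this is (14). For $-C\omega\le z_{A_w}<-2\tau_1$, we have

$$\ell-\Delta\ge\tfrac34\gamma_0|z_{A_w}|-O(\eta)$$

when $\omega$ is small. This exceeds the headroom of $B_w$, so (14) again gives (16).

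By (15) and (16), every output satisfies $|z_{O_w}|\le\tau+O(\tau^2)$. Define $X_w$ as the projection of $(1+z_{O_w}/\tau)/2$ onto $[0,1]$.

All inputs of the readers are now $O(\tau)$. Their sum for vertex $w$, including the dummy, is $2\tau S_w+O(\tau^2)$. So (14) gives

$$z_{A_w}=\min\{\tau_1,\ -2\kappa\tau S_w\}+O(\tau^2),\qquad\kappa=\frac{\omega(1-e(r))}{\alpha}\ge\frac{\omega c}2.$$

If $S_w>\varepsilon_0$, then $z_{A_w}\le-\tau_1$ for small $\tau$. Hence $z_{O_w}=-\tau+O(\tau^2)$, and $X_w\le\varepsilon_0$.

If $S_w<-\varepsilon_0$, then $z_{A_w}=\tau_1+O(\tau^2)$. Hence $z_{O_w}=\tau+O(\tau^2)$, and $X_w\ge1-\varepsilon_0$.

Thus $X$ solves the threshold game.

The construction has linear size and uses finitely many real constants, none of which depends on the graph. Since elasticities are bounded, we can replace these constants by fixed rationals that change $h$ by at most $\eta/2$ everywhere. Every $(\eta/2)$-equilibrium of the resulting rational market then solves the threshold game. ∎
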